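\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem*{ResultA}{Result 1}
\newtheorem*{ResultB}{Result 2}
\newtheorem*{ResultC}{Result 3}
\newtheorem*{Problem}{Problem}
\newtheorem*{Mainlemma}{Mainlemma}
\newtheorem*{ThmMar}{Theorem (Marczinzik)}
\newtheorem*{ThmMue}{Theorem of Mueller}
\newtheorem*{ThmBG}{Theorem (Bongartz, Gabriel)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\age}{age}
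\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\sEnd}{\underline{\End}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Linear upper bounds for the dominant dimension]{Linear upper bounds for the dominant dimension of representation-finite and related algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a non-selfinjective algebra over an algebraically closed field with a minimal faithful projective-injective module $eA$, and let $s$ be the number of simple $eAe$-modules. Marczinzik showed that $A$ has dominant dimension at most $2s$ if $eAe$ is a Nakayama algebra. We prove a bound linear in $s$ whenever $eAe$ is representation-finite. In particular, Yamagata's conjecture holds for all representation-finite algebras. If $eAe$ is a Nakayama algebra, we lower $2s$ to the optimal bound $2+(2s-2)/r$, where $r$ is the number of indecomposable non-injective projective $A$-modules.
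\end{abstract}

\maketitle

\section*{Introduction}
Let $A$ be a finite dimensional algebra over an algebraically closed field, and let
$$0\rightarrow A\rightarrow I_0\rightarrow I_1\rightarrow\cdots$$
be a minimal injective coresolution of $A_A$. The dominant dimension $\domdim(A)$ is the first index $i$ such that $I_i$ is not projective, and it is infinite if there is no such index. Nakayama conjectured that it is finite unless $A$ is selfinjective. Yamagata \cite{Yam} conjectured that it is then even bounded by a function of the number of simple modules. A counterexample to the first conjecture, and hence to both, is given in the recent preprint \cite{OAI}. What remains is the following:

\begin{Problem}
Find large classes of algebras in which Yamagata's conjecture holds, and determine how the bound grows with the number of simple modules.
\end{Problem}

If $\domdim(A)\geq 1$, then $A$ has a minimal faithful projective-injective module $eA$, and we call $eAe$ the \emph{base algebra} of $A$. Our starting point is the main result of \cite{Mar}.

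\begin{ThmMar}
If $A$ is not selfinjective and its base algebra is a Nakayama algebra with $s$ simple modules, then $\domdim(A)\leq 2s$. The value $2s$ occurs for every $s$.
\end{ThmMar}

Later work treats further algebras whose modules are explicitly known. Chan and Marczinzik \cite{ChMar} computed the dominant dimensions of the representation-finite gendo-symmetric biserial algebras. Hu and Yin \cite{HuYin} computed the first nonvanishing selfextension of the indecomposable modules over representation-finite selfinjective algebras. For an arbitrary representation-finite base algebra, the dominant dimension is known to be finite. However, the usual argument counts indecomposable modules, and their number is unbounded for fixed $s$. Our main result covers this whole class.

\begin{ResultA}
(see \ref{maincor}) Let $A$ be a non-selfinjective algebra of dominant dimension at least one, whose base algebra is representation-finite with $s$ simple modules. Then
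$$\domdim(A)\leq 390s+6.$$
In particular, a non-selfinjective representation-finite algebra with $n$ simple modules has dominant dimension less than $390n$.
\end{ResultA}

By the examples in \cite{Mar}, the linear order of growth is optimal. We do not expect the constant to be optimal, and we have not been able to decide whether the bound $2s$ holds for all representation-finite base algebras. Result 1 follows from a quantitative form of the Auslander--Reiten conjecture \cite{AR} for representation-finite algebras.

\begin{ResultB}
(see \ref{mainthm}) Let $B$ be a representation-finite algebra with $s$ simple modules. A $B$-module $M$ with $\Ext^i_B(M,M\oplus B)=0$ for $1\leq i\leq 390s+5$ is projective.
\end{ResultB}

We also sharpen Marczinzik's theorem under its original hypothesis. The \emph{defect} of $A$ is the number of indecomposable projective modules that are not injective. It equals $n-s$ if $A$ has $n$ simple modules.

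\begin{ResultC}
(see \ref{nakcor} and \ref{sharp}) Let $A$ have $n$ simple modules, dominant dimension at least one and defect $r\geq 1$. If its base algebra is a Nakayama algebra with $s$ simple modules, then
$$\domdim(A)\leq 2+\frac{2s-2}{r}=\frac{2n-2}{r}.$$
This bound is attained for all $r$ and $s\geq 2$ such that $r$ divides $s-1$.
\end{ResultC}

For $r=1$ this is the bound $2s$, and for $r\geq 2$ it is at most $s+1$. When $A$ itself is a Nakayama algebra, the inequality is due to Madsen, Marczinzik and Zaimi \cite[Corollary 2.2]{MMZ}. Their proof uses that all indecomposable $A$-modules are uniserial. In Result 3 only the base algebra is restricted.

The proof of Result 2 uses no classification of algebras or modules. We first show that the stable module category of $B$ contains at most $15s$ pairwise orthogonal nonzero objects. If $M$ were an indecomposable counterexample, this would force the graded algebra $\bigoplus_{j\geq 0}\sHom(M,\Omega^jM)$ to be large in low degrees. On the other hand, that algebra has to be small, since otherwise the cones of maps between syzygies of $M$ yield infinitely many modules. Result 3 is proved in the last section by splitting the syzygies into exceptional sequences.

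\section{Preliminaries}
Throughout, $K$ is an algebraically closed field. Algebras are finite dimensional, basic and connected, and modules are finite dimensional right modules. We write $D$ for the $K$-duality, $\tau$ for the Auslander--Reiten translation and $\Omega$ for the syzygy. The stable category $\underline{\operatorname{mod}}\,B$ is taken modulo projective modules, and $\sHom$ denotes its morphism spaces. Objects of a category are \emph{pairwise orthogonal} if there are no nonzero maps between any two different ones. Our general reference is \cite{ARS}.

If $\domdim(A)\geq 2$, the Morita--Tachikawa correspondence gives $A\cong\End_B(M)$, where $B$ is the base algebra and $M$ is a basic generator-cogenerator. The number of nonprojective indecomposable summands of $M$ is the defect of $A$.

\begin{ThmMue}
(see \cite{Mue}) If $M$ is a generator-cogenerator over $B$, then
$$\domdim(\End_B(M))=1+\inf\{i\geq 1\mid \Ext_B^i(M,M)\neq 0\}.$$
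\end{ThmMue}

The stable category of $B$ need not be triangulated, so we embed it into a triangulated category. Let $\mathcal K$ be the homotopy category of unbounded complexes
$$C=(\cdots\rightarrow C_1\rightarrow C_0\rightarrow C_{-1}\rightarrow\cdots)$$
of finitely generated projective $B$-modules, with differentials denoted by $\partial$. We write $C(a):=C[-a]$, so that $C(a)_i=C_{i+a}$. Let $\LL$ be the full subcategory of those $C$ that are exact at $C_i$ for all $i\geq 1$ and for which $\Hom_B(C,B)$ is exact at $\Hom_B(C_i,B)$ for all $i\leq 0$. The following construction is taken from Kato \cite{Kat}, who works over commutative rings.

\begin{lemma}\label{kato}
The subcategory $\LL$ is closed under extensions in $\mathcal K$. The functor $\LL\rightarrow\underline{\operatorname{mod}}\,B$ that sends $C$ to the cokernel of $C_1\rightarrow C_0$ is fully faithful.
\end{lemma}
\begin{proof}
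The first claim follows from the long exact homology sequences. Let $C,C'\in\LL$. A map between the two cokernels lifts to the degrees $i\geq 0$, since there $C'$ is a projective resolution. For $i\leq 0$, every map from $C_i$ to a projective module that vanishes on $\partial C_{i+1}$ factors through $\partial\colon C_i\rightarrow C_{i-1}$. Hence the lift extends step by step to the negative degrees, and the functor is full.

Suppose that a chain map $g$ induces zero in the stable category. The induced map of cokernels then factors through $C'_0$, so $g_0=h_{-1}\partial+\partial h_0$ for suitable maps $h_{-1}$ and $h_0$. The same two lifting properties extend $h$ to a null homotopy, upwards and downwards.
\end{proof}

\begin{lemma}\label{complex}
Let $\Ext_B^i(M,M\oplus B)=0$ for $1\leq i\leq d$. There is $X\in\mathcal K$ such that, for $0\leq a\leq d$, the complex $X(a)$ lies in $\LL$ and corresponds to $\Omega^aM$. For all integers $a,a'$ we have
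\begin{equation}\label{vanish}
\Hom_{\mathcal K}(X(a),X(a'))=0\qquad\text{if }1\leq a-a'\leq d.
\end{equation}
Moreover, the following hold for $0\leq a'\leq a<d$:
\begin{enumerate}
\item $\sEnd(\Omega^aM)\cong\sEnd(M)$, and $\sHom(\Omega^aM,\Omega^{a'}M)=0$ if $a'<a$.
\item $\Ext^1(\Omega^aM,\Omega^{a'}M\oplus B)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Obtain $X$ by splicing a minimal projective resolution of $M$ with the $B$-dual of a projective resolution of $\Hom_B(M,B)$. Then $X\in\LL$, and $\Hom_B(X,B)$ has cohomology $\Ext^i(M,B)$ in degree $i\geq 1$. Thus $X(a)\in\LL$ for $0\leq a\leq d$.

For $1\leq i\leq d$, the space $\Hom(X(i),X)\cong\sHom(\Omega^iM,M)$ is a quotient of $\Ext^i(M,M)=0$. Shifting gives the displayed formula and the first item. Finally, $\Ext^1(\Omega^aM,B)=0$, and therefore $\Ext^1(\Omega^aM,\Omega^{a'}M)=\sHom(\Omega^{a+1}M,\Omega^{a'}M)=0$.
\end{proof}

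\section{Representation-finite base algebras}
In this section $B$ is a representation-finite algebra with $s$ simple modules.

\subsection{Orthogonal objects in the stable category}
In $\operatorname{mod}B$ there are at most $s$ pairwise orthogonal nonzero modules, see \cite[Proposition 3.1]{MouPaq}. We need a bound of this kind for the stable category. It will be proved in the universal cover, which exists whether or not $B$ is standard.

\begin{ThmBG}
(see \cite[Sections 1--3]{BonGab}) Let $\Gamma$ be the Auslander--Reiten quiver of $B$, and let $\tilde\Gamma$ be its universal cover, on which the fundamental group $G$ acts freely with quotient $\Gamma$. Then $\tilde\Gamma$ has no oriented cycles. It is the Auslander--Reiten quiver of a locally representation-finite category $\tilde B$, and its mesh category is the category $\operatorname{ind}\tilde B$ of indecomposable $\tilde B$-modules. The projection $\tilde\Gamma\rightarrow\Gamma$ is induced by a covering functor $F\colon\operatorname{ind}\tilde B\rightarrow\operatorname{ind}B$. In particular, $F$ gives bijections
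$$\bigoplus_{FY'=Z}\Hom(Y,Y')\longrightarrow\Hom_B(FY,Z),$$
and $Y$ is projective if and only if $FY$ is.
\end{ThmBG}

Since there are no oriented cycles, we can fix a total order on the vertices of $\tilde\Gamma$ such that $\Hom(Y,Y')\neq 0$ implies $Y\leq Y'$. Every indecomposable $\tilde B$-module $Y$ satisfies
$$\End(Y)=K,\qquad \Hom(Y,\tau Y)=\Hom(\tau^{-1}Y,Y)=\Ext^1(Y,Y)=0.$$
Each dimension vector belongs to only finitely many $\tilde B$-modules. The simple modules form $s$ orbits under $G$, and so do the indecomposable projective modules.

\begin{lemma}\label{cover}
\begin{enumerate}
\item Let $g\colon Y\rightarrow Y'$ be a map in $\operatorname{ind}\tilde B$. If $Fg$ factors through a projective module, then so does $g$.
\item The socle of an indecomposable projective $\tilde B$-module $P$ has length at most $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Using the above bijections once, write $Fg=\sum_i w_i\circ Fv_i$ with maps $v_i\colon Y\rightarrow P_i$ to indecomposable projectives. Using them again, write $w_i=\sum_jFw_{ij}$ with $w_{ij}\colon P_i\rightarrow Y_j$, where $Y_j$ runs through the fibre over $FY'$. Comparing the components at $Y_j=Y'$ gives $g=\sum_iw_{ij}v_i$.

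(2) Suppose that $P$ contains a direct sum $S_1\oplus\dots\oplus S_4$ of simple modules. For lines $\ell_1,\dots,\ell_4$ in $K^2$, consider the quotient of $K^2\otimes P$ by $\bigoplus_i\ell_i\otimes S_i$. An isomorphism between two such quotients lifts to an element of $\Aut(K^2\otimes P)=GL_2(K)$, which carries one quadruple of lines to the other. Varying the cross ratio yields infinitely many modules with the same dimension vector, a contradiction.
\end{proof}

\begin{definition}
Let $Y$ be an indecomposable and $S$ a simple $\tilde B$-module. We call $S$ an \emph{upper end} of $Y$ if $\dim\Hom(Y,S)>\dim\Ext^1(S,Y)$. We call it a \emph{lower end} of $Y$ if $\dim\Hom(S,Y)>\dim\Ext^1(Y,S)$.
\end{definition}

\begin{lemma}\label{ends}
Every indecomposable $\tilde B$-module $Y$ has an upper end or a lower end.
\end{lemma}
\begin{proof}
Let $P_1\rightarrow P_0$ be a minimal projective presentation of $Y$. The induced map $\Hom(P_0,Y)\rightarrow\Hom(P_1,Y)$ has kernel $\End(Y)=K$ and cokernel $D\Hom(Y,\tau Y)=0$. With $[Y:S]$ denoting composition multiplicities, this gives
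$$\sum_S[Y:S]\,\bigl(\dim\Hom(Y,S)-\dim\Ext^1(Y,S)\bigr)=1.$$
Dually,
$$\sum_S[Y:S]\,\bigl(\dim\Hom(S,Y)-\dim\Ext^1(S,Y)\bigr)=1.$$
If $Y$ had no end, the sum of the two left hand sides would be at most $0$.
\end{proof}

The next lemma is a dimension count in the style of Tits.

\begin{lemma}\label{four}
If $S$ is a lower end of each of $Y_1,\dots,Y_4$, then there is a nonzero composition $S\rightarrow Y_i\rightarrow Y_j$ with $i\neq j$. If $S$ is an upper end of each of them, then there is a nonzero composition $Y_i\rightarrow Y_j\rightarrow S$ with $i\neq j$.
\end{lemma}
\begin{proof}
The two statements are dual, and we prove the first. Put $Y=Y_1\oplus\dots\oplus Y_4$, $h=\dim\Hom(S,Y)$ and $h'=\dim\Ext^1(Y,S)$. Then $h\geq h'+4$.

The submodules $W\cong S^2$ of $Y$ form a Grassmannian of dimension $2(h-2)$. The quotients $Y/W$ lie in finitely many isomorphism classes, so one class $Z$ occurs for a dense set of $W$. Since $\Ext^1(S,S)=0$, every epimorphism $Y\rightarrow Z$ has kernel isomorphic to $S^2$. Taking kernels is thus a dominant morphism from an open subset of $\Hom(Y,Z)$ to the Grassmannian, and its nonempty fibres are free $\Aut(Z)$-orbits. Fix an epimorphism $\pi\colon Y\rightarrow Z$ with kernel $W$. We obtain
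$$2(h-2)=\dim\Hom(Y,Z)-\dim\End(Z)=\operatorname{rank}\rho,$$
where $\rho\colon\Hom(Y,Z)\rightarrow\Hom(W,Z)$ is the restriction map.

The subspace $\pi\circ\End(Y)$ has codimension at most $\dim\Ext^1(Y,W)=2h'$ in $\Hom(Y,Z)$. If the claim fails, every endomorphism of $Y$ agrees on $W$ with a diagonal endomorphism given by four scalars. As $\pi$ vanishes on $W$, the space $\rho(\pi\circ\End(Y))$ then has dimension at most $3$. Hence $2(h-2)\leq 2h'+3$, contradicting $h\geq h'+4$.
\end{proof}

\begin{proposition}\label{orth}
There are at most $15s$ pairwise orthogonal nonzero objects in $\underline{\operatorname{mod}}\,B$, and hence also in $\LL$.
\end{proposition}
\begin{proof}
Passing to direct summands, we may assume that the objects are indecomposable nonprojective modules. Fix a set $\mathcal S$ of representatives of the $s$ orbits of simple $\tilde B$-modules. By Lemma \ref{ends}, we can lift our modules to $\tilde B$-modules $Y_i$, each of which has an end in $\mathcal S$. By Lemma \ref{cover}(1), every map $Y_i\rightarrow Y_j$ with $i\neq j$ factors through a projective module.

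Every map from $Y_i$ to a projective module has its image in the radical. So all compositions $Y_i\rightarrow Y_j\rightarrow S$ with $i\neq j$ vanish. By Lemma \ref{four}, at most $3s$ of the $Y_i$ have an upper end in $\mathcal S$.

For $S\in\mathcal S$, let $m_S$ be the number of indecomposable projective modules that contain $S$. These modules cut the rest of our totally ordered set into $m_S+1$ intervals. If a composition $S\rightarrow Y_i\rightarrow Y_j$ with $i\neq j$ is nonzero, then so is some composition $S\rightarrow Y_i\rightarrow P\rightarrow Y_j$ with $P$ indecomposable projective. Then $P$ contains $S$ and $Y_i<P<Y_j$. By Lemma \ref{four}, each interval therefore contains at most three of the $Y_i$ with lower end $S$.

The sum $\sum_{S\in\mathcal S}m_S$ counts the $G$-orbits of pairs $(S,P)$ such that $P$ contains $S$. It is at most $3s$ by Lemma \ref{cover}(2). Altogether there are at most $3s+3(3s+s)=15s$ modules.
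\end{proof}

\subsection{Orbits of morphisms}
We call a morphism $g\colon U\rightarrow V$ in $\mathcal K$ \emph{radical} if $h\circ g$ is nilpotent for every $h\colon V\rightarrow U$.

\begin{lemma}\label{orbits}
Suppose that $U$ and $V(1)$ lie in $\LL$ and that $\Hom(V(1),U)=0$. Then $\Aut(U)\times\Aut(V)$ has only finitely many orbits on the radical morphisms $U\rightarrow V$.
\end{lemma}
\begin{proof}
Complete a radical morphism $g$ to a triangle
$$V(1)\xrightarrow{\ \iota\ }C\xrightarrow{\ \pi\ }U\xrightarrow{\ g\ }V.$$
Then $C\in\LL$ and $\dim\End(C)\leq\dim\End(U\oplus V(1))<\infty$. This bounds the number of indecomposable summands of the image of $C$ in $\underline{\operatorname{mod}}\,B$. Since $B$ is representation-finite, Lemma \ref{kato} leaves finitely many isomorphism classes for $C$.

Let $g'$ be another radical morphism, with triangle given by $C',\iota',\pi'$, and let $\varphi\colon C\rightarrow C'$ be an isomorphism. We have $\pi'\varphi\iota=0$, so $\varphi$ extends to a morphism of triangles. In particular, there are $\alpha\in\End(U)$ and $\beta\in\End(V)$ with $\alpha\pi=\pi'\varphi$ and $\beta g=g'\alpha$. In the same way $\varphi^{-1}$ yields $\alpha'$ with $\alpha'\pi'=\pi\varphi^{-1}$. Now $(1-\alpha'\alpha)\pi=0$, so $1-\alpha'\alpha$ factors through $g$ and is nilpotent. Thus $\alpha$ is invertible in the finite dimensional algebra $\End(U)$. By the five lemma $\beta$ is invertible too, so $g$ and $g'$ lie in the same orbit.
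\end{proof}

\subsection{The algebra of maps from a module to its syzygies}\label{secR}
We fix the numbers
$$b=15s,\qquad u=13b+2,\qquad d=2u+1=390s+5.$$
Throughout this subsection we assume that $M$ is indecomposable and nonprojective, and that $\Ext^i(M,M\oplus B)=0$ for $1\leq i\leq d$. With $X$ as in Lemma \ref{complex}, put
$$R=\bigoplus_{j\geq 0}R_j,\qquad R_j=\Hom_{\mathcal K}(X,X(j)).$$
This is a graded algebra with product $xy=y(i)\circ x$ for $x\in R_i$. We set $R_j=0$ for $j<0$. By \eqref{vanish}, we may then identify $\Hom(X(a),X(a'))$ with $R_{a'-a}$ whenever $a'-a\geq -d$. The algebra $R_0=\sEnd(M)$ is local, and we put $\m=\rad R_0\oplus R_{>0}$. For $0\leq v\leq d$, the quotient $R/R_{>v}$ is a finite dimensional local algebra whose radical is the image of $\m$.

The next two lemmas bound $R$ from above.

\begin{lemma}\label{layers}
Let $I'\subseteq I\subseteq\m$ be homogeneous ideals with $\m I+I\m\subseteq I'$. Then $\dim(I/I')_j\leq 1$ for all $j\leq u$, and $\dim(I/I')_{\leq u}\leq 2$.
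\end{lemma}
\begin{proof}
Let $T$ and $T'$ be subsets of $\{0,\dots,2u\}$ with $\max T\leq\min T'$. Let $Q$ be the bipartite quiver on the disjoint union of $T$ and $T'$ that has $\dim(I/I')_{a'-a}$ arrows from $a\in T$ to $a'\in T'$. For arbitrary multiplicities, the objects
$$U=\bigoplus_{a\in T}X(a)^{k_a},\qquad V=\bigoplus_{a'\in T'}X(a')^{l_{a'}}$$
satisfy the hypotheses of Lemma \ref{orbits}. Morphisms $U\rightarrow V$ and endomorphisms of $U$ and $V$ are matrices over $R$. The morphisms with entries in $I$ are radical, and they form a subspace stable under $\Aut(U)\times\Aut(V)$. Reduction modulo $I'$ maps this subspace onto the space of representations of $Q$ with dimension vector $(k_a,l_{a'})$. Since $\m$ annihilates $I/I'$ on both sides, the automorphisms act there by ordinary base change. So $Q$ has finitely many representations of each dimension vector. By Gabriel's theorem \cite{Gab}, it has no Euclidean subquiver.

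If $\dim(I/I')_j\geq 2$ with $j\leq u$, then $T=\{0\}$ and $T'=\{j\}$ give a Kronecker subquiver. If $I/I'$ is nonzero in three degrees $i<j<k\leq u$, take
$$T=\{i,\ k+i-j,\ k\},\qquad T'=\{k+i,\ k+j,\ 2k\}.$$
Then $k\in T$ is joined to all vertices of $T'$, and $k+i\in T'$ is joined to all vertices of $T$. This gives a subquiver of type $\tilde D_5$.
\end{proof}

\begin{lemma}\label{product}
Let $\xi,\eta\in\m\setminus\m^2$ be homogeneous of degrees $p<q\leq u$. Then $\xi\eta\neq 0$ or $\eta\xi\neq 0$.
\end{lemma}
\begin{proof}
Suppose that both products vanish. Put $W=X(p)\oplus X(q)$ and $V=X(p+q+1)$, and form a triangle
$$W(1)\xrightarrow{\ \iota\ }U\longrightarrow X\xrightarrow{(\xi,\eta)}W.$$
Then $U$ and $V(1)$ lie in $\LL$, and $\Hom(V(1),U)=0$ by \eqref{vanish}. For $\lambda\in K$, the map $(\eta,\lambda\xi)\colon W(1)\rightarrow V$ has zero composition with $X(1)\rightarrow W(1)$. It is therefore of the form $g_\lambda\circ\iota$ with $g_\lambda\colon U\rightarrow V$. Every $h\colon V\rightarrow U$ factors through $\iota$, because $\Hom(V,X)=0$. Hence $g_\lambda\circ h\in\rad R_0$, and $g_\lambda$ is radical.

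Assume that $g_\mu=\delta\circ g_\lambda\circ\alpha$ for automorphisms $\alpha$ and $\delta$. Since $\Hom(W(1),X)=0$, the map $\alpha$ extends to an endomorphism of the triangle. Let $\gamma\in R_0$ be its component on $X$. Its component on $W$ is a triangular matrix, with diagonal entries $\beta_1,\beta_2\in R_0$ and one further entry $\beta_3\in R_{q-p}\subseteq\m$. They satisfy
$$\xi\beta_1=\gamma\xi,\qquad \xi\beta_3+\eta\beta_2=\gamma\eta.$$
Reducing modulo $\m^2$, we see that $\beta_1$, $\beta_2$ and $\gamma$ have the same residue $c\in R/\m=K$. Composing $g_\mu=\delta\circ g_\lambda\circ\alpha$ with $\iota$ gives
$$\eta=(\beta_1\eta+\lambda\beta_3\xi)\delta,\qquad \mu\xi=\lambda\beta_2\xi\delta.$$
Modulo $\m^2$, the first equation says that $\delta$ has residue $c^{-1}$, and the second then says $\mu=\lambda$. So the $g_\lambda$ lie in infinitely many orbits, contradicting Lemma \ref{orbits}.
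\end{proof}

Proposition \ref{orth} gives a bound in the opposite direction.

\begin{Mainlemma}
Let $x\in\m$ be homogeneous of degree $m$. Let $k\geq 1$, and suppose that $v:=4kb+m+1\leq d$. Then
$$\dim(R/xR)_{\leq v}>k\qquad\text{and}\qquad\dim(R/Rx)_{\leq v}>k.$$
\end{Mainlemma}
\begin{proof}
Put $w=4kb$ and form a triangle
$$X(m+1)\longrightarrow N\longrightarrow X\xrightarrow{\ x\ }X(m).$$
The map $x$ is not invertible: for $m=0$ it is nilpotent, and for $m>0$ we use \eqref{vanish}. So $N(0),\dots,N(w)$ are nonzero objects of $\LL$. Suppose that one of the two inequalities fails.

\smallskip\noindent\textit{Claim.} There are at most $4k$ integers $j$ with $|j|\leq w$ and $\Hom(N,N(j))\neq 0$.

\noindent\textit{Proof:} First let $\dim(R/xR)_{\leq v}\leq k$. Regard $R$ as a $K[t]$-module, where $t$ acts by left multiplication with $x$. As $x$ is nilpotent or has positive degree, $R_{\leq v}$ lies in a submodule with $k$ generators. Since $K[t]$ is a principal ideal domain, the kernel of $t$ on this submodule has dimension at most $k$. For $-w\leq j\leq v$ we have exact sequences
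$$R_{j-m}\xrightarrow{x\cdot}R_j\longrightarrow\Hom(N,X(j))\longrightarrow R_{j-m-1}\xrightarrow{x\cdot}R_{j-1}.$$
Hence $\Hom(N,X(j))\neq 0$ for at most $2k$ of these $j$. If $\Hom(N,N(j))\neq 0$, then $\Hom(N,X(j))\neq 0$ or $\Hom(N,X(j+m+1))\neq 0$. This gives the claim.

Now let $\dim(R/Rx)_{\leq v}\leq k$. In the same way, the exact sequences
$$R_{j+1}\xrightarrow{\cdot x}R_{j+m+1}\longrightarrow\Hom(X,N(j))\longrightarrow R_j\xrightarrow{\cdot x}R_{j+m}$$
show that $\Hom(X,N(j))\neq 0$ for at most $2k$ integers $j$ with $-v\leq j\leq w$. If $\Hom(N,N(j))\neq 0$, then $\Hom(X,N(j))\neq 0$ or $\Hom(X,N(j-m-1))\neq 0$. So the claim holds in this case too.

\smallskip
Let $\Sigma$ be the set of absolute values of the integers in the claim. It contains $0$ and has at most $4k$ elements. Starting from $\{0,\dots,w\}$, repeatedly select the smallest remaining number $a$ and delete $a+\Sigma$. Since $w=4kb$, at least $b+1$ numbers are selected. The corresponding objects $N(a)$ are pairwise orthogonal, contradicting Proposition \ref{orth}.
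\end{proof}

\subsection{The bound for the dominant dimension}

\begin{theorem}\label{mainthm}
Let $B$ be a representation-finite algebra with $s$ simple modules, and let $M$ be a nonprojective $B$-module. Then $\Ext_B^i(M,M\oplus B)\neq 0$ for some $i$ with $1\leq i\leq 390s+5$.
\end{theorem}
\begin{proof}
Suppose not. We may take $M$ indecomposable, so that we are in the situation of Subsection \ref{secR}. Put $\bar R=R/R_{>u}$, and let $\bar\m$ be its radical.

\smallskip\noindent\textit{Claim 1.} $\bar R$ is generated by two homogeneous elements $\xi,\eta\in\m\setminus\m^2$ of degrees $p<q\leq 5b+1$.

\noindent\textit{Proof:} By Proposition \ref{orth}, the objects $X(0),\dots,X(b)$ are not pairwise orthogonal. So $\m_{\leq b}\neq 0$, and hence $(\m/\m^2)_{\leq b}\neq 0$. Choose a homogeneous $\xi\in\m\setminus\m^2$ of minimal degree $p$. Then $p\leq b$. The Mainlemma with $x=\xi$ and $k=1$ shows that $\xi$ does not generate the algebra $R/R_{>5b+1}$. So there is a homogeneous $\eta\in\m$ of degree $q\leq 5b+1$ that is linearly independent of $\xi$ modulo $\m^2$. Lemma \ref{layers} for $\m/\m^2$ shows that $p<q$ and that $\xi,\eta$ span $\bar\m/\bar\m^2$.

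\smallskip\noindent\textit{Claim 2.} $(\m^2/\m^3)_{p+q}\neq 0$.

\noindent\textit{Proof:} Note that $p+q<2q\leq u$. By Lemma \ref{product}, the space $E=(\m^2)_{p+q}$ is nonzero.

Let $p=0$. A word of degree $q$ in $\xi,\eta$ contains $\eta$ exactly once. So if its length is at least three, it begins or ends with $\xi$. Thus $(\m^3)_q=\xi E+E\xi$. This is a proper subspace of $E$, because $\xi$ is nilpotent.

Let $p>0$. Then $R_0=K$, and Lemma \ref{layers} for $R_{\geq q}/R_{>q}$ gives $R_q=K\eta$. Hence $(\m^2)_q=0$. A word of length $l\geq 3$ and degree $p+q$ cannot contain $\eta$, so it is $\xi^l$. It vanishes, since $\xi^{l-1}\in(\m^2)_q$. Thus $(\m^3)_{p+q}=0$, and Claim 2 is proved.

\smallskip
The space $\bar\m^2/\bar\m^3$ is spanned by $\xi^2$ in degree $2p$, by $\xi\eta$ and $\eta\xi$ in degree $p+q$, and by $\eta^2$ in degree $2q$. By Lemma \ref{layers} and Claim 2, its part of degree $p+q$ is one-dimensional, and at least one of the other two parts vanishes. So we can write $\{\xi,\eta\}=\{x,y\}$ in such a way that $\bar\m^2/\bar\m^3$ is spanned by $x^2,xy$ or by $x^2,yx$. By Nakayama's lemma, $\bar\m^2=x\bar\m$ or $\bar\m^2=\bar\m x$. Hence one of the spaces $\bar R/x\bar R$ and $\bar R/\bar Rx$ is spanned by $1$ and $y$. This contradicts the Mainlemma with $k=2$, because $8b+q+1\leq u$.
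\end{proof}

\begin{corollary}\label{maincor}
Let $A$ be a non-selfinjective algebra with $n$ simple modules.
\begin{enumerate}
\item If $\domdim(A)\geq 1$ and the base algebra is representation-finite with $s$ simple modules, then $\domdim(A)\leq 390s+6$.
\item If $A$ is representation-finite, then $\domdim(A)<390n$.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume $\domdim(A)\geq 2$. Then $A\cong\End_B(M)$ for a nonprojective generator-cogenerator $M$ over $B=eAe$. As $B$ is a summand of $M$, part (1) follows from Theorem \ref{mainthm} and Mueller's theorem. For (2), note that $eAe$ is representation-finite if $A$ is, and that $s\leq n-1$.
\end{proof}

In particular, a nonsemisimple representation-finite algebra with $s$ simple modules has rigidity dimension at most $390s+6$, in the sense of \cite{CFKKY}.

\section{Nakayama base algebras and the defect}
In this section $B$ is a Nakayama algebra with $s$ simple modules. We prove the following theorem, from which Result 3 will follow. For cluster tilting modules over selfinjective Nakayama algebras, related numerical restrictions were found by Darp\"o and Iyama \cite[Section 5]{DarIya}.

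\begin{theorem}\label{nakthm}
Let $M=M_1\oplus\dots\oplus M_r$, where the $M_i$ are pairwise nonisomorphic, indecomposable and nonprojective. If $d\geq 1$ and $\Ext_B^i(M,M\oplus B)=0$ for $1\leq i\leq d$, then $rd\leq 2s-2$.
\end{theorem}

\subsection{Intervals}
For integers $x<y$, let $[x,y)$ be the uniserial representation of the linear quiver $\cdots\rightarrow 0\rightarrow 1\rightarrow\cdots$ with composition factors at $x,\dots,y-1$. For $U=[x,y)$ and $U'=[x',y')$ we have
$$\Hom(U,U')\neq 0\iff x'\leq x<y'\leq y,\qquad \Ext^1(U,U')\neq 0\iff x<x'\leq y<y'.$$
In the second case the nonsplit extension has middle term $[x,y')\oplus[x',y)$, where $[y,y)=0$.

Reading the vertices modulo $s$, we also view intervals as objects of the hereditary category $\mathcal T$ of nilpotent representations of the oriented cycle with $s$ vertices. There the same criteria hold, up to translating $U'$ by a multiple of $s$. We regard $\operatorname{mod}B$ as a full subcategory of $\mathcal T$; if the quiver of $B$ is a line, one arrow of the cycle acts as zero.

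Let $c_x$ be the length of the indecomposable projective $B$-module at $x$. Following Gustafson \cite{Gus}, put $f(x)=x+c_x$. The function $f\colon\mathbb Z\rightarrow\mathbb Z$ is nondecreasing, and $[x,y)$ is a $B$-module if and only if $y\leq f(x)$. This module is projective if $y=f(x)$, and otherwise its syzygy is $[y,f(x))$.

\begin{definition}
Suppose that each object in some family has been assigned an integer, its \emph{age}. A pair $(U,U')$ is \emph{compatible} if
$$\Hom(U,U')\neq 0\Rightarrow\age U\leq\age U',\qquad \Ext^1(U,U')\neq 0\Rightarrow\age U<\age U'.$$
The family is compatible if all pairs of its members are, including the pairs $(U,U)$.
\end{definition}

\begin{lemma}\label{rank}
A compatible family of pairwise nonisomorphic indecomposable representations of a linear quiver with $l$ vertices has at most $l$ members. Such a family in $\mathcal T$ has at most $s-1$ members.
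\end{lemma}
\begin{proof}
There are no extensions between objects of the same age. By the lemma of Happel and Ringel \cite[4.1, 4.2]{HapRin}, whose proof applies in any hereditary length category, there is then no cycle of nonzero nonisomorphisms among them. So each object has endomorphism ring $K$, and the family can be ordered so that there are no maps and no extensions from later to earlier members. The matrix of the Euler form $\dim\Hom-\dim\Ext^1$ on the family is thus unitriangular. Its size is at most the rank of the Euler form on the Grothendieck group. For the linear quiver this rank is $l$. For $\mathcal T$ it is at most $s-1$, since the sum of the simple objects pairs to zero with every object.
\end{proof}

Now let $M$ be as in Theorem \ref{nakthm}. Syzygies of uniserial $B$-modules are uniserial or zero. So by Lemma \ref{complex}(1), the $rd$ modules $\Omega^aM_i$ with $0\leq a<d$ are indecomposable, nonprojective and pairwise nonisomorphic. We call an interval \emph{marked}, of age $a$, if it represents one of these modules $\Omega^aM_i$. The marked intervals form $rd$ orbits under translation by $s$. If $U=[x,y)$ is marked, we give $\Omega U:=[y,f(x))$ the same age as $U$.

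\begin{lemma}\label{marked}
Let $U=[x,y)$ and $U'=[x',y')$ be marked. Over the linear quiver the following hold.
\begin{enumerate}
\item If $x<z\leq y$, then $f(x)<f(z)$. In particular, $\Omega U=\Omega U'$ implies $U=U'$.
\item If $\max(y,y')<\min(f(x),f(x'))$, then $(U,U')$ is compatible.
\item If $\max(x,x')<\min(y,y')$, then $(\Omega U,\Omega U')$ is compatible.
\item One of $U$ and $\Omega U$ has length less than $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x'\leq x<y'\leq y<f(x')$. Then the map of $B$-modules $U\rightarrow U'$ with image $[x,y')$ does not lift to the projective cover of $U'$, since the image $[x,f(x'))$ of a lift would be longer than $U$. If instead $x<x'\leq y<y'\leq f(x)$, then the nonsplit extension described above consists of $B$-modules. So Lemma \ref{complex} gives
\begin{align}
x'\leq x<y'\leq y<f(x')\ &\Longrightarrow\ \age U\leq\age U',\tag{H}\\
x<x'\leq y<y'\leq f(x)\ &\Longrightarrow\ \age U<\age U'.\tag{E}
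\end{align}

(1) If $f(z)=f(x)$, we get in the same way a nonsplit extension of $U$ by the projective module $[z,f(z))$. This contradicts $\Ext^1_B(U,B)=0$.

(2) This is immediate from (H) and (E).

(3) If $\Hom(\Omega U,\Omega U')\neq 0$, then $y'\leq y<f(x')\leq f(x)$. Part (1) excludes $x<x'$, so (H) applies. If $\Ext^1(\Omega U,\Omega U')\neq 0$, then $y<y'\leq f(x)<f(x')$. Hence $x<x'$, and (E) applies.

(4) Otherwise (E) applies to $U$ and its translate $[x+s,y+s)$, which have the same age.
\end{proof}

Part (4) is the criterion for rigid modules given in \cite[Section 2]{Mar2}. For integers $z<z'$, let $\mu(z,z')$ be the number of marked intervals $[x,y)$ with $z\leq y<z'$. Note that $\mu(z,z+s)=rd$.

\begin{lemma}\label{tile}
Let $z<z'\leq f(z)$ and $z\leq z''$. Suppose that $f(x)\leq z''$ for every marked interval $[x,y)$ with $x<z\leq y$. Then
$$\mu(z,z')\leq(z'-z-1)+(z''-z).$$
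In particular, $\mu(z,f(z))\leq 2(c_z-1)$.
\end{lemma}
\begin{proof}
Consider the intervals counted by $\mu(z,z')$. Those with $x\geq z$ are supported on $z,\dots,z'-2$, and they form a compatible family by Lemma \ref{marked}(2). The syzygies of those with $x<z$ are supported on $z,\dots,z''-1$. They are distinct and form a compatible family by Lemma \ref{marked}(1) and (3). Now apply Lemma \ref{rank} to both families. For the last statement, Lemma \ref{marked}(1) allows us to take $z''=f(z)-1$.
\end{proof}

\subsection{The optimal bound}

\begin{proof}[Proof of Theorem \ref{nakthm}]
We compare the lengths $c_x$ with $2s$.

\smallskip\noindent\underline{Case 1}: $c_x<2s$ for all $x$. By Lemma \ref{tile},
$$\mu(z,f(z))\leq\Bigl(2-\frac{2}{2s-1}\Bigr)(f(z)-z)$$
for every $z$. Add these inequalities for $z=0,f(0),\dots,f^{m-1}(0)$, divide by $f^m(0)$, and let $m$ tend to infinity. This gives $rd/s\leq 2-2/(2s-1)$, and hence $rd<2s-1$.

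\smallskip\noindent\underline{Case 2}: $c_x\geq 2s$ for all $x$. Call an interval \emph{short} if its length is less than $s$. Two intervals with a nonzero $\Hom$ or $\Ext^1$ between them overlap or are adjacent.

If two short marked intervals overlap or are adjacent, their union has length less than $2s$, so Lemma \ref{marked}(2) applies. Hence the short marked intervals, taken up to translation by $s$, form a compatible family in $\mathcal T$.

Now let $U=[x,y)$ and $U'=[x',y')$ be marked intervals whose syzygies are short and overlap or are adjacent. Then $|y-y'|<s$, while $U$ and $U'$ have length greater than $s$. So Lemma \ref{marked}(3) applies, and the short syzygies also form a compatible family in $\mathcal T$. By Lemma \ref{marked}(1) and (4) and Lemma \ref{rank}, we get $rd\leq 2(s-1)$.

\smallskip\noindent\underline{Case 3}: Neither of the above holds. Then $c_{z-1}<2s\leq c_z$ for some $z$. Thus $f(z-1)\leq z+2s-2$, and Lemma \ref{tile} applies with $z'=z+2s$ and $z''=z+2s-2$. We obtain $2rd=\mu(z,z+2s)\leq 4s-3$, so $rd\leq 2s-2$.
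\end{proof}

\begin{corollary}\label{nakcor}
Let $A$ have dominant dimension at least one and defect $r\geq 1$. If its base algebra is a Nakayama algebra with $s$ simple modules, then
$$\domdim(A)\leq 2+\frac{2s-2}{r}.$$
\end{corollary}
\begin{proof}
Suppose that $\domdim(A)\geq d+2$ with $d\geq 1$. Then $A\cong\End_B(B\oplus M)$, where $M$ is a sum of $r$ pairwise nonisomorphic nonprojective indecomposable modules. By Mueller's theorem, $M$ satisfies the hypothesis of Theorem \ref{nakthm}. So $d\leq(2s-2)/r$.
\end{proof}

\begin{example}\label{sharp}
Let $r,k\geq 1$ and $s=rk+1$. Let $B$ be the selfinjective Nakayama algebra with $s$ simple modules and Loewy length $s+r$, and put $M=\bigoplus_{j=1}^r[0,j)$. In the minimal projective resolution of $[0,j)$, the term of degree $2m$ belongs to the vertex $mr$, and the term of degree $2m+1$ belongs to the vertex $mr+j$, both modulo $s$. In the degrees $2,\dots,2k$ these vertices lie in $\{r,\dots,s-1\}$, which is outside the support of $M$. Moreover, $\Ext^1(M,M)=0$ holds already in $\mathcal T$, because all summands of $M$ have the same top and length less than $s$.

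Hence $\Ext_B^i(M,M)=0$ for $1\leq i\leq 2k$. The algebra $A=\End_B(B\oplus M)$ has defect $r$, and Mueller's theorem together with Corollary \ref{nakcor} gives
$$\domdim(A)=2k+2=2+\frac{2s-2}{r}.$$
\end{example}

\end{document}
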